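\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\FF{{\cal F}}
\def\cS{{\cal S}}
\def\cC{{\cal C}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\HH{{\mathbb H}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\s{{\bf s}}
\def\wh{\widehat}
\def\pf{\noindent{\bf Proof.} }
\def\qed{{\hfill $\Box$ \bigskip}}

\begin{document}
\title{\bf Stochastic Komatu-Loewner evolutions and SLEs\\ via a Cauchy integral}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\{F_t\}$ be the stochastic Komatu-Loewner evolution ${\rm SKLE}_{\alpha,b}$ in a standard
slit domain $D\subset\HH$. Chen, Fukushima and Suzuki proved that $\{F_t\}$ is a time change of a
chordal Loewner evolution with an explicit semimartingale as its driving process. They deduced
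that ${\rm SKLE}_{\sqrt6,-b_{\rm BMD}}$ is a time change of a stopped ${\rm SLE}_6$, and that a
Girsanov transform relates ${\rm SKLE}_{\alpha,b}$ to ${\rm SLE}_{\alpha^2}$ for constant $\alpha$.
We give a short proof of these results in their full generality. The increment of the Riemann map
of $\HH\setminus F_t$ is written exactly as a Cauchy integral over two circles enclosing the images
of the slits and their reflections. Dividing by the time increment gives the Loewner equation with
a two-sided derivative. No estimate of half-plane capacities, local growth property of the hulls,
hitting time analysis or kernel convergence theorem is needed.
\end{abstract}

\smallskip\noindent
{\bf AMS 2020 Mathematics Subject Classification}: Primary 60J67; Secondary 30C20, 30E20, 60H30

\smallskip\noindent
{\bf Keywords and phrases:} stochastic Komatu-Loewner evolution, SLE, Cauchy integral, time change,
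Girsanov transform

\section{Introduction}

Let $\HH$ be the upper half-plane. By a {\it hull} we mean a bounded, relatively closed set
$A\subset\HH$ whose complement in $\HH$ is a simply connected domain. Exactly one conformal map
$g_A^0$ of $\HH\setminus A$ onto $\HH$ has an expansion
\begin{equation}\label{1.1}
z+\frac az+o(1/|z|),\qquad z\to\infty .
\end{equation}
It is the {\it canonical Riemann map} of $A$, and $a$ is the {\it half-plane capacity} of $A$.

Given a real continuous function $U$, the {\it Loewner evolution driven by} $U$ is the family
$\{L_t\}$, where $L_t$ consists of those $z\in\HH$ for which
\begin{equation}\label{1.2}
\frac{d}{dr}z(r)=\frac{2}{z(r)-U(r)},\qquad z(0)=z,
\end{equation}
has no $\HH$-valued solution on $[0,t]$. The set $L_t$ is a hull of half-plane capacity $2t$, with
canonical Riemann map $z\mapsto z(t)$; see \cite[\S4.1]{L}. If $U-U(0)$ is $\sqrt\kappa$ times a
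standard Brownian motion, one obtains Schramm's ${\rm SLE}_\kappa$ \cite{S}.

The counterpart of \eqref{1.2} in multiply connected domains originates with Komatu \cite{K} and
was developed in \cite{BF, CFR}. Chen and Fukushima \cite{CF} used it to construct the stochastic
Komatu-Loewner evolution ${\rm SKLE}_{\alpha,b}$; see also the monograph \cite{CFM}. Chen,
Fukushima and Suzuki \cite[Theorems 4.1--4.3]{CFS} then identified its hulls with those of a
Loewner evolution. The aim of this paper is a simpler proof of that identification.

We first recall the construction. A {\it standard slit domain} is the complement in $\HH$ of $N$
disjoint compact horizontal segments. The $N$ heights of the segments and the $2N$ abscissae of
their endpoints form a vector $\s$, which ranges over an open set $\cS\subset\RR^{3N}$. We write
$D(\s)$ for the domain, and $\s-\wh\xi$ for the vector of its translate $D(\s)-\xi$, $\xi\in\RR$.
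Let $\Psi_\s(z,\xi)$, $z\in D(\s)$, $\xi\in\RR$, be the complex Poisson kernel of Brownian motion
with darning (BMD) from \cite{CFR}, and let $\Pi z=\overline z$. We use only two properties of this
kernel.

\medskip\noindent
{\bf (K.1)} (\cite[Lemma 6.1 and \S9]{CFR})\ $\Psi_\s(z,\xi)$ is analytic in $z\in D(\s)$ and
jointly continuous in $(\s,z,\xi)$.

\medskip\noindent
{\bf (K.2)} (\cite[Lemmas 5.6 and 6.1]{CF}; see also \cite[\S2.1]{M1})\ Schwarz reflection extends
$\Psi_\s(\cdot,\xi)$ analytically to $D(\s)\cup\Pi D(\s)\cup(\RR\setminus\{\xi\})$. The extension
vanishes at $\infty$, and
\[
-2\pi\Psi_\s(z,\xi)=\frac{2}{z-\xi}-b_{\rm BMD}(\s-\wh\xi)+O(|z-\xi|),\qquad z\to\xi,
\]
for a real continuous function $b_{\rm BMD}$ on $\cS$, the {\it BMD-domain constant}.

\medskip
Let $\alpha$ and $b$ be locally Lipschitz functions on $\cS$, homogeneous of degree $0$ and $-1$
respectively. Let $B$ be a standard Brownian motion under $\P$, with augmented filtration
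$\{\FF_t\}$. Consider the system
\begin{equation}\label{1.3}
d\xi(t)=\alpha(\s(t)-\wh\xi(t))\,dB_t+b(\s(t)-\wh\xi(t))\,dt,\qquad
dz_j(t)=-2\pi\Psi_{\s(t)}(z_j(t),\xi(t))\,dt,
\end{equation}
where $z_j(t)$ runs over the $2N$ endpoints of the slits of $D_t:=D(\s(t))$. For each initial point
it has a unique strong solution up to the explosion time $\zeta$ in $\RR\times\cS$
(\cite[Theorem 4.2]{CF}). Write $D=D_0=\HH\setminus K$. For $z\in D$, let $g_t(z)\in D_t$,
$0\le t<t_z$, be the maximal solution of the {\it Komatu-Loewner equation}
\begin{equation}\label{1.4}
\frac{d}{dt}g_t(z)=V_t(g_t(z)),\quad g_0(z)=z,\qquad\hbox{where }\
V_t(u):=-2\pi\Psi_{\s(t)}(u,\xi(t)).
\end{equation}
Then ${\rm SKLE}_{\alpha,b}$ is the family $F_t=\{z\in D: t_z\le t\}$, $t<\zeta$. For a hull
$A\subset D$, the {\it canonical map} $g_A$ is the conformal map of $D\setminus A$ onto a standard
slit domain that has an expansion of the form \eqref{1.1}. The construction is completed by the
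following fact.

\medskip\noindent
{\bf (K.3)} (\cite[\S5]{CF})\ For $t<\zeta$, the set $F_t\subset D$ is a hull and $g_t$ is its
canonical map, with range $D_t$.

\medskip
Let $g_t^0$ be the canonical Riemann map of $F_t$, let $a(t)$ be its half-plane capacity, and put
$\Phi_t=g_t^0\circ g_t^{-1}$. Theorem \ref{T:4.1} states that, after the time change
$t\mapsto a^{-1}(2t)$, the family $\{F_t\}$ is the Loewner evolution driven by $\Phi_t(\xi(t))$, and
it gives the semimartingale decomposition of this process. Theorems \ref{T:4.2} and \ref{T:4.3} are
the consequences for ${\rm SLE}_6$ and ${\rm SLE}_{\alpha^2}$. These are the theorems of \cite{CFS}
that bear the same numbers. Apart from {\bf (K.1)}--{\bf (K.3)}, which say nothing about $g_t^0$,
our proof uses only textbook results.

The difficulty lies in the following property.

\medskip\noindent
{\bf (D)}\ $g_t^0(z)$ for $z\in\HH\setminus F_t$, and $\Phi_t(x)$ for $x\in\RR$, have two-sided
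derivatives in $t$.

\medskip\noindent
In \cite{CFS} a right derivative of $g_t^0$ is obtained first. That step uses the shrinking of
$g_t(F_{t+\varepsilon}\setminus F_t)$ to $\xi(t)$, a comparison theorem for capacities in $\HH$ and
in slit domains, the transformation rule for capacities, and an expansion of the Riemann map of a
small hull. Left continuity is then proved separately, by a hitting time analysis for absorbing
Brownian motion and BMD. Murayama \cite[Theorems 4.6 and 4.8]{M1} gave a second proof. It also
begins with a right derivative obtained from a small hull estimate, but it replaces the hitting
time analysis by a kernel convergence theorem for multiply connected domains. His result covers
general conformal images of the hulls as well, which we do not treat here. The related approach
through the local growth criterion of Lawler, Schramm and Werner \cite[Theorem 2.6]{LSW} is
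discussed in \cite{M3}.

These arguments examine the hull at the place where it grows. We work instead on a contour around
the slits, where \eqref{1.4} is a regular ODE. Lemma \ref{L:3.1} expresses both $g_s^0-g_t^0$ and
$\Phi_s-\Phi_t$ through one Cauchy integral over this contour, for either sign of $s-t$, and the
integrand contains the factor $g_s-g_t$. This yields {\bf (D)} together with the values of the
derivatives.

Splitting a perturbation into parts analytic inside and outside a contour is a classical device.
It underlies the variational method of Schiffer and Goluzin; see \cite[Chapter III]{G}. Our
contribution is its use for {\bf (D)}. The conjugating maps $\Phi_t$ and the It\^o calculation in
Theorem \ref{T:2.3} come from the locality argument of \cite{LSW}, as adapted to slit domains in
\cite{CF, CFS}. The time change and change of measure in Section 4 follow \cite{CFS}. Classical
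bounds for univalent functions, like those in Lemma \ref{L:2.1}, were applied in this setting in
\cite{M1, M2}.

Section 2 introduces the driving process and computes its differential, assuming {\bf (D)}.
Section 3 proves {\bf (D)}, and Section 4 contains the main theorems.

\section{The maps $\Phi_t$ and the driving process $U(t)$}

For $E\subset\HH$ put $E^\pm=E\cup\Pi E$. A map defined on a subset $E$ of $\HH$ is always extended
to $E^\pm$ so as to commute with $\Pi$. For a hull $A\subset D$, let $K_A$ be the union of the slits
of $g_A(D\setminus A)$, and set
\[
\Omega_A=\CC\setminus K_A^\pm,\qquad \Phi_A=g_A^0\circ g_A^{-1}.
\]

\begin{lem}\label{L:2.1}
$\Phi_A$ extends to a conformal map of $\Omega_A$ onto $\CC\setminus g_A^0(K)^\pm$. It maps $\RR$
onto $\RR$ with $\Phi_A'>0$ there, and $\Phi_A(u)-u\to0$ as $u\to\infty$. Moreover,
\begin{align}
|\Phi_A(u)|&\le 2R &&\hbox{if }\ u\in\Omega_A\ \hbox{ and }\ K_A\cup\{u\}\subset\{|z|\le R\},
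\label{2.1}\\
|\Phi_A''(x)/\Phi_A'(x)|&\le 4/{\rm dist}(x,K_A) &&\hbox{if }\ x\in\RR. \label{2.2}
\end{align}
\end{lem}

\pf The map $\Phi_A$ is conformal from $\HH\setminus K_A$ onto $\HH\setminus g_A^0(K)$, and each of
these domains is $\HH$ with $N$ disjoint compact arcs removed. So $\Phi_A$ matches their boundary
components on the Riemann sphere. It sends $g_A(iy)=iy+o(1)$ to $g_A^0(iy)=iy+o(1)$, $y\to\infty$,
and therefore matches the circle $\RR\cup\{\infty\}$ with itself. Reflecting $\Phi_A$ and its
inverse in this circle gives mutually inverse extensions. The same points show that the extension
fixes $\infty$ and is $u+O(1/|u|)$ there. It preserves the upper side of $\RR$, so $\Phi_A'>0$ on
$\RR$.

Bieberbach's inequality says that $|a_2|\le2$ for every univalent function $z+a_2z^2+\cdots$ on the
unit disk. With $d={\rm dist}(x,K_A)$, we get \eqref{2.1} and \eqref{2.2} by applying it to
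\[
\frac{R}{\Phi_A(R/z)-\Phi_A(u)}=z+\frac{\Phi_A(u)}{R}z^2+\cdots\qquad\hbox{and}\qquad
\frac{\Phi_A(x+zd)-\Phi_A(x)}{\Phi_A'(x)\,d}.
\]
\qed

For $A=F_t$ we replace the subscript $A$ by $t$. Define
\begin{equation}\label{2.3}
U(t)=\Phi_t(\xi(t)),\qquad \lambda_t=\Phi_t'(\xi(t))>0,\qquad
Y_t(u)=\frac{2\lambda_t^2}{\Phi_t(u)-U(t)}-\Phi_t'(u)V_t(u).
\end{equation}
Put $v=u-\xi(t)$. By Taylor's formula and {\bf (K.2)}, as $v\to0$,
\begin{align*}
\frac{2\lambda_t^2}{\Phi_t(u)-U(t)}&=\frac{2\lambda_t}{v}-\Phi_t''(\xi(t))+O(|v|),\\
\Phi_t'(u)V_t(u)&=\frac{2\lambda_t}{v}+2\Phi_t''(\xi(t))
-\lambda_t\,b_{\rm BMD}(\s(t)-\wh\xi(t))+O(|v|).
\end{align*}
The poles cancel, and there is no other pole because $\Phi_t$ is injective. Hence $Y_t$ is analytic
on all of $\Omega_t$, vanishes at $\infty$, and satisfies
\begin{equation}\label{2.4}
Y_t(\xi(t))=-3\Phi_t''(\xi(t))+\lambda_t\,b_{\rm BMD}(\s(t)-\wh\xi(t)).
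\end{equation}

Here is the precise form of {\bf (D)}. It is proved in Section 3.

\begin{prop}\label{P:2.2}
{\rm (i)} For $t<\zeta$, $z\in\HH\setminus F_t$ and $x\in\RR$,
\begin{equation}\label{2.5}
\frac{\partial}{\partial t}g_t^0(z)=\frac{2\lambda_t^2}{g_t^0(z)-U(t)},\qquad
\frac{\partial}{\partial t}\Phi_t(x)=Y_t(x),
\end{equation}
where the derivatives are two-sided if $t>0$.

\noindent
{\rm (ii)} $\Phi_t(x)$, $\Phi_t'(x)$, $\Phi_t''(x)$ and $Y_t(x)$ are jointly continuous on
$[0,\zeta)\times\RR$, and they are $\FF_t$-measurable on $\{t<\zeta\}$.
\end{prop}

Choose relatively compact open sets $O_n\uparrow\RR\times\cS$ that contain $(\xi(0),\s(0))$, and let
$T_n$ be the exit time of $(t,\xi(t),\s(t))$ from $[0,n)\times O_n$. Then $T_n<\zeta$ and
$T_n\uparrow\zeta$.

\begin{thm}\label{T:2.3}
$U$ is a continuous semimartingale on $[0,\zeta)$, with
$dU(t)=\lambda_t(\alpha_t\,dB_t+\beta_t\,dt)$, where
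\begin{equation}\label{2.6}
\alpha_t=\alpha(\s(t)-\wh\xi(t)),\qquad
\beta_t=(b+b_{\rm BMD})(\s(t)-\wh\xi(t))
+\frac{\alpha_t^2-6}{2}\,\frac{\Phi_t''(\xi(t))}{\Phi_t'(\xi(t))}.
\end{equation}
\end{thm}

\pf Fix $t$ and $n$. Put $t_k=(kt/m)\wedge T_n$ for $0\le k\le m$, and
$\delta_k=\xi(t_{k+1})-\xi(t_k)$. By Proposition \ref{P:2.2} and Taylor's formula,
\[
U(t_{k+1})-U(t_k)=\int_{t_k}^{t_{k+1}}Y_s(\xi(t_{k+1}))\,ds+\lambda_{t_k}\delta_k
+\frac12\big(\Phi_{t_k}''(\xi(t_k))+o(1)\big)\delta_k^2
\]
as $m\to\infty$, where on each path the $o(1)$ is uniform in $k$. The processes $\lambda_t$ and
$\Phi_t''(\xi(t))$ are continuous and adapted. So we may sum over $k$ and take limits in
probability, which gives It\^o's formula
\[
dU(t)=Y_t(\xi(t))\,dt+\lambda_t\,d\xi(t)+\frac12\Phi_t''(\xi(t))\,\alpha_t^2\,dt .
\]
Now substitute \eqref{1.3} and \eqref{2.4}. \qed

\section{Proof of property (D)}

Fix a hull $F\subset D$ and put $f=(g_F^0)^{-1}$ and $h=\Phi_F^{-1}$. Take an open disk $\Delta_0$
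with
\[
g_F^0(K)\subset\Delta_0,\qquad \overline{\Delta_0}\subset\HH .
\]
Every compact subset of $\HH$ lies in such a disk. Let $\Delta=\Delta_0^\pm$, and let
$\Gamma=\partial\Delta$ with both circles oriented counterclockwise. Then $f(\partial\Delta_0)$ is a
compact subset of $D\setminus F$, and $h=g_F\circ f$ on $\Gamma$. By Lemma \ref{L:2.1}, the set
$h(\CC\setminus\Delta)$ is closed in $\CC$, contains $\RR$ and does not meet $K_F^\pm$.

For a continuous function $\varphi$ on $\Gamma$, write
\[
\cC\varphi(p)=\frac1{2\pi i}\int_\Gamma\frac{\varphi(w)}{w-p}\,dw,\qquad p\notin\Gamma .
\]
Suppose that $P$ is analytic on a neighborhood of $\overline\Delta$, and that $Q$ is analytic on a
neighborhood of $\CC\setminus\Delta$ and vanishes at $\infty$. Cauchy's formula then gives
\begin{equation}\label{3.1}
\cC(P-Q)=P\ \hbox{ on }\Delta,\qquad \cC(P-Q)=Q\ \hbox{ on }\CC\setminus\overline\Delta .
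\end{equation}

\begin{lem}\label{L:3.1}
Let $A\subset D$ be a hull with $A\cap f(\partial\Delta_0)=\emptyset$ and
$h(\CC\setminus\Delta)\subset\Omega_A$. Define
$J_A=\Phi_A\circ g_A\circ f-\Phi_A\circ g_F\circ f$ on $\Gamma$. Then
\begin{equation}\label{3.2}
\cC J_A(p)=\begin{cases}
g_A^0(f(p))-p, & p\in\Delta,\\
\Phi_A(h(p))-p, & p\in\CC\setminus\overline\Delta .
\end{cases}
\end{equation}
\end{lem}

\pf The simply connected domain $\HH\setminus A$ contains the Jordan curve $f(\partial\Delta_0)$,
hence also its interior $f(\Delta_0)$. So $P(w)=g_A^0(f(w))-w$ is analytic near $\overline\Delta$.
By Lemma \ref{L:2.1}, $Q(w)=\Phi_A(h(w))-w$ is analytic near $\CC\setminus\Delta$ and vanishes at
$\infty$. On $\Gamma$ we have $J_A=P-Q$, and \eqref{3.1} applies. \qed

For hulls $A_n\subset D$, we write $A_n\to F$ if the following two conditions hold. The endpoints of
the slits in $K_{A_n}$ converge to the corresponding ones in $K_F$. On each compact subset of
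$D\setminus F$, the maps $g_{A_n}$ are defined for large $n$ and converge uniformly to $g_F$.

\begin{lem}\label{L:3.2}
Suppose that $A_n\to F$. Then Lemma {\rm\ref{L:3.1}} applies to $A_n$ for large $n$, and
$\Phi_{A_n}\to\Phi_F$ locally uniformly on an open set containing $h(\CC\setminus\Delta)$.
Furthermore, uniformly on $\Gamma$,
\begin{equation}\label{3.3}
J_{A_n}=\big(\Phi_F'\circ h+o(1)\big)\,e_n,\qquad\hbox{where }\ e_n:=(g_{A_n}-g_F)\circ f .
\end{equation}
\end{lem}

\pf Let $3\delta>0$ be the distance from $h(\CC\setminus\Delta)$ to $K_F^\pm$. For large $n$, its
distance to $K_{A_n}^\pm$ exceeds $2\delta$ and $A_n$ misses $f(\partial\Delta_0)$, so Lemma
\ref{L:3.1} applies. By \eqref{2.1}, these $\Phi_{A_n}$ are uniformly bounded on the
$2\delta$-neighborhood of $h(\Gamma)$. Hence their derivatives are uniformly bounded on its
$\delta$-neighborhood. Since $e_n\to0$ uniformly on $\Gamma$, for large $n$ we have
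\begin{equation}\label{3.4}
J_{A_n}(w)=e_n(w)\int_0^1\Phi_{A_n}'\big(h(w)+r\,e_n(w)\big)\,dr,\qquad w\in\Gamma,
\end{equation}
and this tends to $0$ uniformly. By the second line of \eqref{3.2}, $\Phi_{A_n}\to\Phi_F$ locally
uniformly on $h(\CC\setminus\overline\Delta)$. The same conclusion for a slightly smaller disk gives
convergence on an open set containing $h(\CC\setminus\Delta)$. In particular
$\Phi_{A_n}'\to\Phi_F'$ uniformly near $h(\Gamma)$, and \eqref{3.4} becomes \eqref{3.3}. \qed

\noindent
{\bf Proof of Proposition \ref{P:2.2}.} Fix $t<\zeta$ and take $F=F_t$. By {\bf (K.1)}, the vector
field in \eqref{1.4} is jointly continuous and analytic in space, hence locally Lipschitz in space.
By standard ODE theory, the set $\{(s,z):s<t_z\}$ is open in $[0,\zeta)\times D$, and $g_s(z)$ and
$\partial_sg_s(z)$ are continuous on it. Thus, as $s\to t$ from either side,
\[
\frac{g_s-g_t}{s-t}\to V_t\circ g_t\qquad\hbox{uniformly on compact subsets of } D\setminus F_t .
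\]
In view of {\bf (K.3)} and the continuity of $\s(\cdot)$, this implies $F_s\to F_t$.

(i) By \eqref{3.3} and the definition \eqref{2.3} of $Y_t$, uniformly in $w\in\Gamma$,
\[
\lim_{s\to t}\frac{J_{F_s}(w)}{s-t}=\Phi_t'(h(w))\,V_t(h(w))
=\frac{2\lambda_t^2}{w-U(t)}-Y_t(h(w)).
\]
The right hand side has the form $P-Q$ required in \eqref{3.1}, because $U(t)$ is real and $Y_t$ is
analytic on $\Omega_t$ and vanishes at $\infty$. Dividing \eqref{3.2} by $s-t$, we obtain
\begin{align*}
\lim_{s\to t}\frac{g_s^0(f(p))-p}{s-t}&=\frac{2\lambda_t^2}{p-U(t)}, && p\in\Delta,\\
\lim_{s\to t}\frac{\Phi_s(h(p))-p}{s-t}&=Y_t(h(p)), && p\in\CC\setminus\overline\Delta .
\end{align*}
In the first line take $p=g_t^0(z)$, with $\Delta_0$ chosen to contain this point. In the second
take $p=\Phi_t(x)$. This proves \eqref{2.5}.

(ii) By Lemma \ref{L:3.2}, as $s\to t$, the map $\Phi_s$ and its derivatives converge to those of
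$\Phi_t$ locally uniformly near $\RR\cup h(\Gamma)$. This gives the joint continuity of $\Phi$,
$\Phi'$ and $\Phi''$. Together with {\bf (K.1)}, it also shows that $Y_s\to Y_t$ uniformly on
$h(\Gamma)$. The maximum principle for $(Y_s-Y_t)\circ h$ on $\CC\setminus\Delta$ then gives
$Y_s\to Y_t$ uniformly on $\RR$.

Finally, on $\{t<\zeta\}$ the hull $F_t$ is a function of the path $(\xi,\s)|_{[0,t]}$. If a
sequence of such paths converges uniformly to another one, the corresponding hulls converge in the
above sense, by {\bf (K.1)} and the continuous dependence of solutions of \eqref{1.4} on the vector
field. By Lemma \ref{L:3.2}, $\Phi_t(x)$, $\Phi_t'(x)$ and $\Phi_t''(x)$ are continuous functions of
the path, and so they are $\FF_t$-measurable. By \eqref{2.3} and \eqref{2.4}, so is $Y_t(x)$. \qed

\section{Identification of ${\rm SKLE}_{\alpha,b}$ and comparison with SLE}

The process $\lambda_t$ is continuous and positive. Put $\tau_0=\int_0^\zeta\lambda_s^2\,ds$, and let
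$\rho:[0,\tau_0)\to[0,\zeta)$ be the inverse of $t\mapsto\int_0^t\lambda_s^2\,ds$, so that
$\rho'(t)=\lambda_{\rho(t)}^{-2}$. Define
\[
\check F_t=F_{\rho(t)},\qquad \check U(t)=U(\rho(t)),\qquad 0\le t<\tau_0 .
\]
Set $\rho(t)=\zeta$ for $t\ge\tau_0$. Enlarge the probability space to carry a standard Brownian
motion $W$ independent of $B$, and let
\[
\check B_t=\int_0^{\rho(t)}\lambda_s\,dB_s+W_t-W_{t\wedge\tau_0},\qquad t\ge0 .
\]
The integral is a continuous $\{\FF_{\rho(t)}\}$-martingale with quadratic variation $t\wedge\tau_0$.
By L\'evy's characterization, $\check B$ is a standard Brownian motion in the filtration generated by
$\{\FF_{\rho(t)}\}$ and $W$. This is the Dambis-Dubins-Schwarz construction; see \cite[\S V.1]{RY}.

\begin{thm}\label{T:4.1}
Almost surely, $\{\check F_t;\ t<\tau_0\}$ is the Loewner evolution driven by $\check U$. The
half-plane capacity of $F_t$ is $a(t)=2\int_0^t\lambda_s^2\,ds$, so that $\rho(t)=a^{-1}(2t)$ for
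$t<\tau_0=a(\zeta-)/2$. The driving process is the continuous semimartingale
\begin{equation}\label{4.1}
\check U(t)=\xi(0)+\int_0^t\alpha_{\rho(s)}\,d\check B_s
+\int_0^t\frac{\beta_{\rho(s)}}{\lambda_{\rho(s)}}\,ds,\qquad t<\tau_0,
\end{equation}
where $\lambda_t=\Phi_t'(\xi(t))$ and $\alpha_t$, $\beta_t$ are given by {\rm\eqref{2.6}}.
\end{thm}

\pf Let $\{L_t\}$ be the Loewner evolution driven by $\check U$, and fix $t<\tau_0$. For
$z\in\HH\setminus\check F_t$, \eqref{2.5} shows that $r\mapsto g^0_{\rho(r)}(z)$ is an $\HH$-valued
solution on $[0,t]$ of \eqref{1.2} with driving function $\check U$. Hence
$\HH\setminus\check F_t\subset\HH\setminus L_t$, and the injective map
$g^0_{L_t}:\HH\setminus L_t\to\HH$ extends $g^0_{\rho(t)}$. The latter is already onto $\HH$, so
$L_t=\check F_t$. In particular $a(\rho(t))=2t$. Since $U(0)=\xi(0)$, formula \eqref{4.1} is
Theorem \ref{T:2.3} after the time change $\rho$. \qed

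\begin{thm}\label{T:4.2}
For ${\rm SKLE}_{\sqrt6,-b_{\rm BMD}}$, the reparametrized hulls $\{\check F_t\}$ coincide on
$[0,\tau_0)$ with the ${\rm SLE}_6$ driven by $\xi(0)+\sqrt6\,\check B$.
\end{thm}

\pf In this case $\beta_t=0$ by \eqref{2.6}, so \eqref{4.1} reads
$\check U=\xi(0)+\sqrt6\,\check B$. \qed

Let $\sigma_n=a(T_n)/2$. This is the first time at which $(\rho(t),\xi(\rho(t)),\s(\rho(t)))$ hits
the complement of $[0,n)\times O_n$, and $\sigma_n\uparrow\tau_0$.

\begin{thm}\label{T:4.3}
Let $\alpha$ be a positive constant. For each $n$ there is a Girsanov transform $\Q_n$ of $\P$,
equivalent to $\P$, under which the reparametrized ${\rm SKLE}_{\alpha,b}$ hulls $\{\check F_t\}$
coincide on $[0,\sigma_n]$ with an ${\rm SLE}_{\alpha^2}$.
\end{thm}

\pf Put $\theta_s=\beta_{\rho(s)}/(\alpha\lambda_{\rho(s)})$. Up to time $T_n\le n$, the process
$(\xi,\s)$ stays in the compact set $\overline{O_n}$. By \eqref{2.2} and the continuity of $b$ and
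$b_{\rm BMD}$, the quantity
\[
\int_0^{\sigma_n}\theta_s^2\,ds=\alpha^{-2}\int_0^{T_n}\beta_t^2\,dt
\]
is therefore bounded by a non-random constant. By Novikov's criterion,
\[
d\Q_n=\exp\Big(-\int_0^{\sigma_n}\theta_s\,d\check B_s
-\frac12\int_0^{\sigma_n}\theta_s^2\,ds\Big)\,d\P
\]
defines a probability measure equivalent to $\P$. By Girsanov's theorem,
$B^{(n)}_t=\check B_t+\int_0^{t\wedge\sigma_n}\theta_s\,ds$ is a standard Brownian motion under
$\Q_n$. By \eqref{4.1}, $\check U=\xi(0)+\alpha B^{(n)}$ on $[0,\sigma_n]$, and the claim follows
from Theorem \ref{T:4.1}. \qed

\end{document}
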